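\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{Z}_{\ge 0}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\cpx}{cpx}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\LCM}{LCM}

\title{The period of the growth sequence of a periodic graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The growth sequence of a periodic graph is eventually a quasi-polynomial. We give a quasi-period that divides the one found by Inoue and Nakamura and needs neither a triangulation nor strong connectivity. For strongly connected planar graphs it divides the denominator of the growth polygon, as in Ehrhart's theorem. We also estimate the largest possible period in each dimension $n\ge2$. For graphs with $c$ vertex orbits and bounded edges, its logarithm has order $c^{\theta/2}$ up to a factor $\sqrt{\log c}$, where $\theta=\max\{n,(n-1)^2\}$ for strongly connected graphs and $\theta=n^2$ for arbitrary graphs.
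\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(\Gamma,L)$ be an \emph{$n$-dimensional periodic graph}: a directed graph with positive integer weights, on which a lattice $L\simeq\Z^n$ acts freely with finite quotient. Fix a vertex $x_0$, and let $s_i$ count the vertices at distance $i$ from $x_0$. We call $(s_i)$ the \emph{growth sequence} and $G_{\Gamma,x_0}(t)=\sum s_it^i$ the \emph{growth series}.

Nakamura, Sakamoto, Mase and Nakagawa \cite{NSMN} proved the conjecture of \cite{GKBS} that $s_i$ agrees with a quasi-polynomial for large $i$. Cayley graphs of virtually abelian groups had been treated by Benson \cite{Ben}, and a proof through automata is due to Kopczy\'nski \cite{Kop}. The least quasi-period of this quasi-polynomial is the \emph{period} of the growth sequence.

Inoue and Nakamura gave an explicit quasi-period, first for special (``$P$-initial'') start points \cite{IN1} and then for all strongly connected graphs \cite{IN2}. The main result of \cite{IN2} provides explicit numbers $\beta$ and $\cpx_\Gamma$ such that
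\begin{equation}\label{eq:IN}
G_{\Gamma,x_0}(t)=\frac{Q(t)}{(1-t^{\cpx_\Gamma})^n},\qquad \deg Q\le\beta+n\cpx_\Gamma .
\end{equation}
Thus finitely many terms determine the series. The number $\cpx_\Gamma$ comes from a fine triangulation of the boundary of the \emph{growth polytope} $P_\Gamma$, and it can be far too large. For two tilings in \cite[Section 5]{IN2} it equals $308$ and $27720$, while the periods are $28$ and $36$. By contrast, the period of the Ehrhart quasi-polynomial of a rational polytope always divides the denominator of the polytope.

\begin{quest}\label{quest}
For which periodic graphs does Ehrhart's bound on the period hold? How large can the period be in general?
\end{quest}

In this paper we replace $\cpx_\Gamma$ by a smaller invariant $N_\Gamma$ (Definition \ref{defi:N}) and use it to address both parts of the question.

\begin{thm}[cf.\ Corollary \ref{cor:main} and Proposition \ref{prop:cpx}]\label{thm:A}
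For every periodic graph and every start point, $G_{\Gamma,x_0}(t)=Q(t)/(1-t^{N_\Gamma})^n$ with a polynomial $Q$. If $\Gamma$ is strongly connected and $n\ge2$, then $N_\Gamma$ divides $\cpx_\Gamma$ and $\deg Q\le\beta+nN_\Gamma$.
\end{thm}

Ehrhart's bound holds for all periodic tilings of the plane. It follows from a criterion valid in every dimension (Theorem \ref{thm:conn}).

\begin{thm}[cf.\ Subsection \ref{ss:planar}]\label{thm:B}
Let $\Gamma$ be a strongly connected planar $2$-dimensional periodic graph. For a vertex $u$ of $P_\Gamma$, let $a_u$ be the least positive integer with $a_uu\in L$. Then
\[
G_{\Gamma,x_0}(t)=\frac{Q(t)}{R(t)},\qquad
R(t)=\LCM\{(1-t^{a_u})(1-t^{a_v})\mid [u,v]\text{ is an edge of }P_\Gamma\},
\]
with $\deg Q\le\beta+\deg R$. In particular, the period divides the denominator of $P_\Gamma$.
\end{thm}

Without planarity the bound fails badly. Consider unweighted $n$-dimensional periodic graphs with at most $c$ vertex orbits and all edge vectors in $\{-1,0,1\}^n$. Let $\Pi_n(c)$ be the largest period of their growth sequences, and let $\Pi_n^{\rm sc}(c)$ be the largest period among the strongly connected ones.

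\begin{thm}[cf.\ Theorem \ref{thm:upper} and Section \ref{sec:lower}]\label{thm:C}
Fix $n\ge2$ and put $\theta=\max\{n,(n-1)^2\}$. As $c\to\infty$,
\[
c^{\theta/2}\ll\log\Pi^{\rm sc}_n(c)\ll c^{\theta/2}\sqrt{\log c},
\qquad
c^{n^2/2}\ll\log\Pi_n(c)\ll c^{n^2/2}\sqrt{\log c}.
\]
The upper bounds hold for $N_\Gamma$ itself. The first lower bound is attained by connected undirected graphs whose growth polytope is the cube $[-1,1]^n$.
\end{thm}

So $N_\Gamma$ has the optimal exponent in every dimension $n\ge2$. This is not true of $\cpx_\Gamma$: for $n=2$ one can have $\log\cpx_\Gamma\gg c^2$ while $N_\Gamma=1$ (Example \ref{ex:gap}). We do not determine the exact order of $\log\Pi_n^{\rm sc}$ or $\log\Pi_n$; the factor $\sqrt{\log c}$ remains. We also leave the threshold $\beta$ unchanged.

Several ideas come from earlier work. Covering the graded growth set by modules over monoids and applying inclusion--exclusion is the method of \cite{NSMN}. Polynomial bounds for the generators in such coverings are due to To \cite{To}. Our subgraphs $K_F$ are the critical graphs of max-plus algebra \cite{BCOQ}, and our polytope $Z(K)$ is the Newton polytope of a cycle polynomial (cf.\ \cite{AHR}). Theorem \ref{thm:C} is a higher-dimensional counterpart of the appearance of Landau's function for unary automata \cite{Chr}. The new point in the upper bound is that only iterated critical graphs are needed, and that all of them can be seen on the faces of one polytope. In the lower bound, the large primes in the period arise where many cones of cycles cross.

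Sections \ref{sec:not} and \ref{sec:pre} fix the notation and collect standard tools. Section \ref{sec:main} proves Theorems \ref{thm:A} and \ref{thm:B} and the upper bounds. Section \ref{sec:lower} proves the lower bounds, and Section \ref{sec:ex} compares $N_\Gamma$ with $\cpx_\Gamma$ in examples.

\section{Notation}\label{sec:not}

\begin{itemize}
\item We write $z\in\R^{k+1}$ as $(z_0,z')$ with $z'\in\R^k$, and put $\deg z:=z_0$. The Euclidean length is $|z|$. For an integer vector, $\gcd(z)$ is the greatest common divisor of its entries.
\item For $a_1,\dots,a_k\in\R^{k+1}$, the vector of signed maximal minors is $a_1\wedge\dots\wedge a_k$.
\item The \emph{direction} of a polytope is the linear space parallel to its affine hull. For a linear form $\phi$, the face of a polytope $Y$ on which $\phi$ is minimal is $Y^\phi$.
\item Constants in $O$, $\ll$ and $\asymp$ depend only on the dimension and on choices that depend only on the dimension.
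\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{Periodic graphs and growth sequences}
Identify $L$ with $\Z^n$ and choose representatives of the $c$ vertex orbits, one of them being $x_0$. The vertices of $\Gamma$ are then pairs $(v,u)$, with $v$ a vertex of $\Gamma/L$ and $u\in\Z^n$. An edge $e$ of $\Gamma/L$ from $v_1$ to $v_2$ has a weight $w(e)$ and an \emph{edge vector} $\mu(e)\in\Z^n$; its lifts go from $(v_1,u)$ to $(v_2,u+\mu(e))$.

Let $\overline\Gamma$ be $\Gamma/L$ with an additional loop of weight $1$ and vector $0$ at each vertex. Put $\lambda(e):=(w(e),\mu(e))\in\Z^{n+1}$, and extend $w,\mu,\lambda$ additively to walks. For a vertex $v$ of $\overline\Gamma$, put
\[
B_v:=\{\lambda(p)\mid p\text{ is a walk in }\overline\Gamma\text{ from }\overline{x_0}\text{ to }v\}.
\]
Then $(i,u)\in B_v$ exactly when $(v,u)$ has distance at most $i$ from $x_0$. Hence $b_i:=s_0+\dots+s_i$ satisfies
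\begin{equation}\label{eq:b}
\sum_ib_it^i=\sum_v\sum_{z\in B_v}t^{\deg z}.
\end{equation}
The period is the least common multiple of the orders of the roots of unity that are poles of $G_{\Gamma,x_0}$. In particular, $(b_i)$ and $(s_i)$ have the same period.

A \emph{cycle} is a nontrivial closed walk without repeated vertices. The growth polytope $P_\Gamma$ is the convex hull of the points $\nu(q):=\mu(q)/w(q)$, where $q$ runs over the cycles of $\overline\Gamma$. If $\Gamma$ is strongly connected, then $0$ is interior to $P_\Gamma$ \cite[Proposition 21]{Fri} and the vectors $\lambda(q)$ generate $\Z^{n+1}$.

\subsection{Hilbert series}

\begin{lem}\label{lem:hilb}
Let $Y\subset\R^{n+1}$ be a polyhedron with recession cone $C\subset\{\deg>0\}\cup\{0\}$, and let $\Lambda\subset\Z^{n+1}$ be a subgroup. Let $\Sigma$ be a triangulation of $C$ by simplicial cones, each ray $\rho$ of which contains a nonzero $m_\rho\in\Lambda$. For $y\in\Z^{n+1}$, the series $\sum_{z\in Y\cap(y+\Lambda)}t^{\deg z}$ is a Laurent polynomial divided by
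$\LCM_{\tau\in\Sigma}\prod_{\rho\subset\tau}(1-t^{\deg m_\rho})$.
\end{lem}

\begin{proof}
Write $Y=Y_0+C$ with a polytope $Y_0$. The polyhedra $Y_0+\tau$ cover $Y$, and their intersections have recession cones in $\Sigma$. By inclusion--exclusion we may assume that $C$ is a single cone of $\Sigma$. Then $Y\cap(y+\Lambda)$ is a module over the free monoid on the $m_\rho$, generated by its finitely many points in $Y_0+\sum_\rho[0,1)m_\rho$. The Hilbert--Serre theorem applies.
\end{proof}

\subsection{Lattices and least common multiples}
We use three standard facts from the geometry of numbers (see \cite{Cas}). The third is a consequence of Minkowski's second theorem.
\begin{itemize}
\item[(L1)] If a lattice $\Lambda$ of rank $k$ contains $k$ independent vectors of length $O(r)$, then a translate of $\Lambda$ has $O(r^k/\det\Lambda)$ points in any ball of radius $O(r)$.
\item[(L2)] For $0\ne a\in\Z^{k+1}$, the lattice $a^\perp\cap\Z^{k+1}$ has determinant $|a|/\gcd(a)$ and contains $k$ independent vectors of length at most $|a|$. If $a=a_1\wedge\dots\wedge a_k$ with integer vectors $a_j$, then the $a_j$ generate a sublattice of index $\gcd(a)$.
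\item[(L3)] A lattice of rank $k$ and determinant $O(r^k)$ with no nonzero vector shorter than $\delta r$ has covering radius $O(\delta^{1-k}r)$.
\end{itemize}
We also use Chebyshev's bound $\log\LCM\{1,\dots,S\}\ll S$, and Landau's bound \cite{Lan}: positive integers with sum at most $S$ have $\log\LCM\ll\sqrt{S\log S}$.

\section{Strata of the quotient graph}\label{sec:main}

\subsection{Invariants}
A subgraph $K\subset\overline\Gamma$ is \emph{cyclic} if it is a union of cycles, possibly empty. Its connected components are then strongly connected. Let $K_\Gamma$ be the union of all cycles of $\overline\Gamma$.

Let $C(K)$, $\Lambda(K)$ and $W(K)$ be the convex cone, the group and the real vector space generated by the $\lambda(q)$, for $q$ a cycle of $K$. Put $M(K):=C(K)\cap\Lambda(K)$. For a face $F$ of $C(K)$, let $K_F$ be the union of the cycles $q$ of $K$ with $\lambda(q)\in F$.

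\begin{lem}\label{lem:crit}
Every cycle $q$ of $K_F$ satisfies $\lambda(q)\in F$. In particular, $C(K_F)=F$.
\end{lem}

\begin{proof}
Let $\phi$ be a linear form, nonnegative on $C(K)$, with zero set $F$ there. Each edge $e$ of $q$ lies on a cycle $q_e$ with $\phi(\lambda(q_e))=0$. The $1$-chain $\sum_eq_e-q$ is a nonnegative circulation in $K$, hence a sum of cycles. Thus $\phi(\lambda(q))\le0$.
\end{proof}

\begin{defi}\label{defi:N}
A cyclic subgraph is \emph{below} $K$ if it is obtained from $K$ by finitely many of the following operations:
\begin{itemize}
\item[(i)] replace a subgraph by a union of some of its components;
\item[(ii)] replace a subgraph $K'$ by $K'_F$, for a face $F$ of $C(K')$.
\end{itemize}
A \emph{stratum} is a subgraph below $K_\Gamma$. For a nonempty set $\cA$ of strata, put $C(\cA):=\bigcap_{K\in\cA}C(K)$ and $\Lambda(\cA):=\bigcap_{K\in\cA}\Lambda(K)$. Each extreme ray $\rho$ of $C(\cA)$ is rational, so $\rho\cap\Lambda(\cA)=\N\, m_{\cA,\rho}$ for a nonzero vector $m_{\cA,\rho}$. We define
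\[
N_\Gamma:=\LCM\{\deg m_{\cA,\rho}\mid \cA,\ \rho\}.
\]
\end{defi}

The number $N_\Gamma$ is given by a finite computation and does not depend on $x_0$.

Suppose that $\Gamma$ is strongly connected. For a face $\tau$ of $P_\Gamma$, let $\hat\tau$ be the cone over $\{1\}\times\tau$, and write $K_\tau:=(K_\Gamma)_{\hat\tau}$. Since $K_\Gamma$ is connected, every other stratum is below $K_\tau$ for a proper face $\tau$. Hence every extreme ray of every $C(\cA)$ lies in $\hat\sigma$ for some facet $\sigma$.

\subsection{Main theorem}

\begin{thm}\label{thm:strat}
Each $B_v$ is a finite union of translates of monoids $M(K)$, where $K$ ranges over strata.
\end{thm}

\begin{proof}
For a stratum $K$ and $k\ge0$, let $\mathcal W(K,k)$ be the set of walks from $\overline{x_0}$ to $v$ with at most $k$ steps outside $K$. We show that $\lambda(\mathcal W(K,k))$ is covered by finitely many sets $y+M(K')\subset B_v$, with $K'$ a stratum. This suffices, because a walk uses each edge outside $K_\Gamma$ at most once.

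We use induction on the number of edges of $K$. If $K$ is empty, then $\mathcal W(K,k)$ is finite and $M(K)=\{0\}$. Let $K$ be nonempty. A walk in $\mathcal W(K,k)$ that misses a component $K_1$ lies in $\mathcal W(K\setminus K_1,k)$, and these walks are handled by induction.

Let $p\in\mathcal W(K,k)$ meet every component. Its steps outside $K$ cut it into at most $k+1$ subwalks, each trivial or contained in one component. Erase cycles from these subwalks until they are paths. This gives a walk $p_0$ from $\overline{x_0}$ to $v$, of length at most $(k+1)c$, that still meets every component. There are finitely many possible $p_0$, and
\[
\lambda(p)=\lambda(p_0)+z,\qquad z=\sum_j\lambda(q_j),
\]
where the $q_j$ are the erased cycles, all in $K$.

Let $S$ be the monoid generated by the vectors of the cycles of $K$. Insert into $p_0$, for each component, a fixed closed walk through all its vertices. After this, any cycle of $K$ can be inserted. So $\lambda(p_0)+y_1+S\subset B_v$ for some $y_1$ depending only on $K$. Next, $M(K)$ is a finite union of translates of $S$ by differences of elements of $S$, so $y_2+M(K)\subset S$ for some $y_2\in S$. With $y=y_1+y_2\in\Lambda(K)$ we get
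\[
\lambda(p_0)+y+M(K)\subset B_v .
\]
If $z\in y+C(K)$, this translate contains $\lambda(p)$.

Otherwise $\phi(z)<\phi(y)$ for one of the finitely many integral forms $\phi\ge0$ chosen to define the facets $F$ of $C(K)$. Then fewer than $\phi(y)$ of the $q_j$ lie outside $K_F$. Hence $p\in\mathcal W(K_F,k')$ with $k'=(k+1)c+c\,\phi(y)$. By Lemma \ref{lem:crit}, $K_F$ has fewer edges than $K$, and induction applies again.
\end{proof}

\begin{cor}\label{cor:main}
We have $G_{\Gamma,x_0}(t)=Q(t)/(1-t^{N_\Gamma})^n$ with a polynomial $Q$. If $\Gamma$ is strongly connected, then $\deg Q\le\beta+nN_\Gamma$.
\end{cor}

\begin{proof}
Apply inclusion--exclusion to \eqref{eq:b} and Theorem \ref{thm:strat}. A nonempty intersection of translates of the $M(K)$, $K\in\cA$, is the intersection of a coset of $\Lambda(\cA)$ with a polyhedron whose recession cone is $C(\cA)$. Triangulate $C(\cA)$ using only its extreme rays. Lemma \ref{lem:hilb} shows that $b_i$ is eventually a quasi-polynomial of degree at most $n$ with quasi-period $N_\Gamma$.

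Since $b_i$ is nondecreasing, its constituents have the same coefficient of $i^n$. So $s_i$ has degree at most $n-1$, which gives the first assertion. The second follows because $\deg G_{\Gamma,x_0}\le\beta$ by \eqref{eq:IN}.
\end{proof}

We recall what is needed about $\cpx_\Gamma$ from \cite[Subsection 4.1]{IN2}, for $n\ge2$. Each facet $\sigma$ of $P_\Gamma$ is triangulated so that every simplex meets each set $\conv F$, $F\subset\operatorname{Im}\nu\cap\sigma$, in a face of that simplex. Then $\cpx_\Gamma$ is the least common multiple of integers $\cpx_\sigma(v)$ attached to the vertices $v$ of these triangulations. They have the following property.
\begin{itemize}
\item[($*$)] If $\mathcal Q$ is a set of cycles with $\nu(\mathcal Q)\subset\sigma$ and $v\in\conv\nu(\mathcal Q)$, then $\cpx_\sigma(v)(1,v)\in\sum_{q\in\mathcal Q}\N\lambda(q)$.
\end{itemize}
Indeed, every closed half-space with $v$ on its boundary meets $\nu(\mathcal Q)$. So condition (R) of \cite{IN2} applies to a large multiple of the indicator function of $\mathcal Q$.

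\begin{prop}\label{prop:cpx}
If $\Gamma$ is strongly connected and $n\ge2$, then $N_\Gamma$ divides $\cpx_\Gamma$, for all the choices allowed in \cite{IN2}.
\end{prop}

\begin{proof}
Let $\rho=\R_{\ge0}(1,v)$ be an extreme ray of $C(\cA)$, and let $\sigma$ be a facet containing $v$. For $K\in\cA$, let $\mathcal Q_K$ be the set of cycles $q$ of $K$ with $\nu(q)\in\sigma$. Then $v$ is a vertex of $\bigcap_K\conv\nu(\mathcal Q_K)$. This polytope meets each simplex of the triangulation in a face, so $v$ is a vertex of the triangulation. By ($*$), $\cpx_\sigma(v)(1,v)\in\Lambda(\cA)$. Hence $\deg m_{\cA,\rho}$ divides $\cpx_\sigma(v)$.
\end{proof}

\subsection{Planar graphs}\label{ss:planar}
Let $\Gamma$ be strongly connected, and let $u$ be a vertex of $P_\Gamma$. For each component of $K_u$, take the greatest common divisor of the weights of its cycles. Let $\tilde a_u$ be the least common multiple of these numbers.

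\begin{thm}\label{thm:conn}
Suppose that $K_\tau$ is connected for every face $\tau$ of $P_\Gamma$ with $\dim\tau\ge1$. Then $N_\Gamma$ divides $\LCM_u\tilde a_u$. Moreover, take any triangulation of the boundary of $P_\Gamma$ without new vertices, and put
\[
R(t):=\LCM_\Delta\prod_{u\in V(\Delta)}(1-t^{\tilde a_u}),
\]
where $\Delta$ runs over its simplices and $V(\Delta)$ is the vertex set. Then $G_{\Gamma,x_0}=Q/R$ with $\deg Q\le\beta+\deg R$.
\end{thm}

\begin{proof}
The nonempty strata are the $K_\tau$ with $\dim\tau\ge1$ and the unions of components of the $K_u$. So each nonzero $C(\cA)$ equals $\hat\tau$ for a face $\tau$. If $u$ is a vertex of $\tau$, then every $K\in\cA$ contains a component of $K_u$, whence $\tilde a_u(1,u)\in\Lambda(\cA)$. This proves the first assertion.

Now repeat the proof of Corollary \ref{cor:main}. For a proper face $\tau$, use the cones over the given simplices in $\tau$. For $\tau=P_\Gamma$, use the joins of all these cones with the ray through $(1,0)\in\Lambda(K_\Gamma)$. Lemma \ref{lem:hilb} shows that $(1-t)R(t)$ is a denominator of $\sum b_it^i$.
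\end{proof}

A $2$-dimensional periodic graph is \emph{planar} if it can be drawn $L$-equivariantly in $L\otimes\R$ without crossings. Edges joining the same two vertices may share an arc.

\begin{proof}[Proof of Theorem \ref{thm:B}]
The graph $\Gamma/L$ is drawn on the torus $\R^2/\Z^2$. A cycle $q$ with $\mu(q)\ne0$ is a simple closed curve of class $\mu(q)$, so $\mu(q)$ is primitive. If $\nu(q)$ is a vertex $u$ of $P_\Gamma$, then $w(q)u$ is primitive, that is, $w(q)=a_u$. Hence $\tilde a_u=a_u$.

Two cycles with linearly independent classes have nonzero intersection number, so they share a vertex. Let $[u,v]$ be an edge of $P_\Gamma$, and choose cycles $q_u,q_v$ with $\nu(q_u)=u$ and $\nu(q_v)=v$. As $0$ is interior to $P_\Gamma$, the points $u,v$ are linearly independent. So $q_u$ meets $q_v$, and every cycle of $K_{[u,v]}$ meets one of them. Thus $K_{[u,v]}$ is connected, and Theorem \ref{thm:conn} applies.
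\end{proof}

\subsection{The size of $N_\Gamma$}
Let $h\ge2$ be an upper bound for $c\cdot\max_e\|\lambda(e)\|_\infty$. For a cyclic subgraph $K$, define
\[
Z(K):=\conv\{\lambda(q_1)+\dots+\lambda(q_r)\mid r\ge0,\ q_1,\dots,q_r\text{ vertex-disjoint cycles of }K\}.
\]
This is a lattice polytope in $[-h,h]^{n+1}$ that contains $0$ and spans $W(K)$. It is the Minkowski sum of the polytopes of the components of $K$. If $\phi\ge0$ on $C(K)$ with zero set $F$, then $Z(K)^\phi=Z(K_F)$ by Lemma \ref{lem:crit}. We normalize $\vol$ on $W(K)$ so that $W(K)\cap\Z^{n+1}$ has covolume $1$. This volume is at most the Euclidean one.

\begin{lem}\label{lem:face}
If $K'$ is below $K$, then $W(K')$ is the direction of a face of $Z(K)$.
\end{lem}

\begin{proof}
We show by induction that $Z(K)$ has a face $Z(K')+Y$ with direction $W(K')$, where $Y$ is a polytope. Suppose this holds for $K'$, and let $K''$ arise from $K'$ by one operation. Let $U$ be the space of linear forms vanishing on $W(K'')$.

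For all $\phi$ in a nonempty open subset of $U$, the face $Z(K')^\phi$ has $Z(K'')$ as a Minkowski summand. For operation (i) any $\phi\in U$ works; for (ii) take $\phi$ positive on $C(K')\setminus F$. Choose such a $\phi$ generically, so that two vertices of $Z(K')+Y$ have the same value only if their difference lies in $W(K'')$. Then $(Z(K')+Y)^\phi$ is the required face.
\end{proof}

Let $\mathcal L(K)$ be the set of primitive integer vectors $z$ with $\deg z>0$ such that $\R z$ is an intersection of directions of facets of $Z(K)$.

\begin{lem}\label{lem:john}
If $k:=\dim W(K)\ge2$, then $\sum_{z\in\mathcal L(K)}\deg z\ll h\,(\vol Z(K))^{k-2}$.
\end{lem}

\begin{proof}
Identify $W(K)\cap\Z^{n+1}$ with $\Z^k$. Let $\phi_1,\phi_2,\dots$ be the primitive integral forms normal to the facets of $Z(K)$. Each $z\in\mathcal L(K)$ spans the common kernel of some $k-1$ independent $\phi_j$. Their exterior product is a nonzero integer multiple of $z$, so
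\[
\deg z\le|\det(\phi_{j_1},\dots,\phi_{j_{k-1}},\deg)|.
\]
By John's theorem there is a Euclidean norm on $W(K)$, inducing $\vol$, for which $Z(K)$ contains a ball of some radius $r$ and lies in a ball of radius $kr$. In the dual norm, the form $\deg$ has length at most $h/r$. The facet normal to $\phi_j$ is a lattice polytope in a hyperplane lattice of covolume $|\phi_j|$, so its area is at least $|\phi_j|/(k-1)!$. Hence $\sum_j|\phi_j|\ll r^{k-1}$. By Hadamard's inequality, the sum in the lemma is $\ll r^{(k-1)^2}h/r=h\,r^{k(k-2)}$. Finally, $r^k\ll\vol Z(K)$.
\end{proof}

\begin{thm}\label{thm:upper}
Let $n\ge2$. Then $\log N_\Gamma\ll h^{n^2/2}\sqrt{\log h}$. If $\Gamma$ is strongly connected, then $\log N_\Gamma\ll h^{\theta/2}\sqrt{\log h}$, where $\theta=\max\{n,(n-1)^2\}$.
\end{thm}

\begin{proof}
For an extreme ray $\rho$ of some $C(\cA)$, let $z_\rho$ be its primitive vector. For a stratum $K$, let $\iota(K)$ be the index of $\Lambda(K)$ in $W(K)\cap\Z^{n+1}$. Then $N_\Gamma$ divides $N_1N_2$, where
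\[
N_1:=\LCM_\rho\deg z_\rho,\qquad N_2:=\LCM_K\iota(K).
\]
We make two observations. First, if $F(K)$ is the smallest face of $C(K)$ containing $\rho$, then extremality gives
\begin{equation}\label{eq:ray}
\R z_\rho=\bigcap_{K\in\cA}W(K_{F(K)}).
\end{equation}
Second, if the vectors of cycles $q_1,\dots,q_k$ of $K$ form a basis of $W(K)$, then $\iota(K)\le\prod_j|\lambda(q_j)|\ll h^k$.

\emph{The general case.} Let $k=\dim W(K_\Gamma)$. If $k=1$, then $z_\rho=(1,0)$ and $N_1=1$. Otherwise \eqref{eq:ray} and Lemma \ref{lem:face} give $z_\rho\in\mathcal L(K_\Gamma)$, since the direction of a face is an intersection of directions of facets. By Lemma \ref{lem:john}, the degrees of these vectors have sum $\ll h^{1+k(k-2)}\le h^{n^2}$. Landau's bound then controls $N_1$.

A stratum with $\dim W(K)=n+1$ is a union of components of $K_\Gamma$. It contains an added loop, which we may take as $q_1$. Thus $\iota(K)\ll h^n$ for all strata, and $\log N_2\ll h^n\le h^{n^2/2}$.

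\emph{The strongly connected case: $N_1$.} Let $\rho\subset\hat\sigma$ for a facet $\sigma$. For a stratum $K$, put $K^\sigma:=K_{C(K)\cap\hat\sigma}$. We have $(K_\Gamma)^\sigma=K_\sigma$. If $K'$ is a union of components of $K$, then $K'^\sigma$ is a union of components of $K^\sigma$. Also $(K_F)^\sigma=(K^\sigma)_{F\cap\hat\sigma}$. By induction, $K^\sigma$ is always below $K_\sigma$.

In \eqref{eq:ray} we have $F(K)\subset\hat\sigma$, so each $K_{F(K)}$ is below $K_\sigma$. Hence $z_\rho\in\mathcal L(K_\sigma)$. The $Z(K_\sigma)$ are distinct facets of $Z(K_\Gamma)$, so
\begin{equation}\label{eq:vol}
\sum_\sigma\vol Z(K_\sigma)\ll h^n .
\end{equation}
For $n\ge3$, Lemma \ref{lem:john} and \eqref{eq:vol} bound the sum of the degrees by $O(h^{1+n(n-2)})=O(h^\theta)$, and Landau's bound applies. For $n=2$, Lemma \ref{lem:john} gives $\deg z_\rho\ll h$, so $\log N_1\ll h=h^{\theta/2}$.

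\emph{The strongly connected case: $N_2$.} We have $\iota(K_\Gamma)=1$. The strata with $\dim W(K)\le n-1$ contribute $O(h^{n-1})$ to $\log N_2$, and $n-1\le\theta/2$. A stratum with $\dim W(K)=n$ is a union of some of the components $K_1,\dots,K_r$ of some $K_\sigma$.

For each $\mathbf j=(j_1,\dots,j_n)$ for which this is possible, fix cycles $q_i\subset K_{j_i}$ with independent vectors. Let $D_{\mathbf j}$ be the index in $W(K_\sigma)\cap\Z^{n+1}$ of the group that these vectors generate. Then $\iota(K)$ divides some $D_{\mathbf j}$. By the monotonicity of mixed volumes \cite[Section 5.1]{Sch},
\[
\sum_{\mathbf j}D_{\mathbf j}\le n!\sum_{\mathbf j}V\bigl(Z(K_{j_1}),\dots,Z(K_{j_n})\bigr)\le n!\,\vol Z(K_\sigma).
\]
By \eqref{eq:vol} and Landau's bound, these strata contribute $O(h^{n/2}\sqrt{\log h})$ to $\log N_2$.
\end{proof}

Taking $h=c$ proves the upper bounds in Theorem \ref{thm:C}.

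\section{Graphs with large period}\label{sec:lower}

\subsection{From cones to graphs}\label{ss:graphs}
Fix $d\ge1$ and $r\ge2$. An \emph{array} $A=(A_{g,j})_{1\le g,j\le r}$ consists of finite nonempty lists of nonzero vectors $a\in\Z^{d+1}$ with $\|a'\|_\infty\le\deg a$. Its \emph{size} $\|A\|$ is the sum of the degrees of all these vectors. Put
\[
U_g:=\bigcup_{a_1\in A_{g,1},\dots,a_r\in A_{g,r}}(\N a_1+\dots+\N a_r),\qquad
\delta_g(u):=\inf\{i\mid(i,u)\in U_g\},
\]
\[
E:=\bigcap_gU_g,\qquad E^*:=\{(i,u)\mid\delta_g(u)=i\text{ for all }g\}\subset E .
\]
For $X\subset\Z^{d+1}$, let $f_X(i)$ be the number of elements of $X$ of degree $i$.

\begin{prop}\label{prop:graphs}
For $X=E$ and for $X=E^*$, there are $2^r$ unweighted periodic graphs with start points that have the following properties. They have at most $\|A\|+r+3$ vertex orbits and edge vectors with entries in $\{-1,0,1\}$. For large $i$, the function $f_X(i)$ is a polynomial plus a signed sum of their numbers $b_{i+r+1}$. Moreover:
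\begin{enumerate}
\item for $X=E$, they are $(d+1)$-dimensional, connected and undirected, with growth polytope $[-1,1]^{d+1}$;
\item for $X=E^*$, they are $d$-dimensional.
\end{enumerate}
\end{prop}

\begin{proof}
For each $a$ in each list, take a directed cycle of length $\deg a$ with a base vertex, and give it edge vectors in $\{-1,0,1\}^d$ with sum $a'$. Add two vertices $v_0,v_1$. For each $g$, add edges of vector $0$ from $v_0$ to all base vertices of $A_{g,1}$, from those of $A_{g,j}$ to those of $A_{g,j+1}$, and from those of $A_{g,r}$ to $v_1$. Call the result $D$, and call the part built from $A_{g,1},\dots,A_{g,r}$ its $g$-th branch. The vectors $\lambda(p)$ of the walks from $v_0$ to $v_1$ through this branch form the set $(r+1,0)+U_g$.

(1) For $I\subset\{1,\dots,r\}$, let $D_I$ consist of $v_0$, $v_1$ and the branches $g\in I$. Let $f_I(i)$ count the pairs $(\text{end of }p,\mu(p))$, where $p$ is a walk of length exactly $i$ from $v_0$ in $D_I$. The vertices inside the branches contribute a sum of terms, one for each $g\in I$. Since $r\ge2$, these cancel in the alternating sum over $I$. Inclusion--exclusion at $v_1$ gives
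\[
\sum_I(-1)^{\#I}f_I(i+r+1)=-f_E(i).
\]
We now realize each $f_I$, up to a polynomial. Take the vertices $(v,u,l)$, where $v$ is a vertex of $D_I$ or a new symbol $\ast$, and $(u,l)\in\Z^d\times\Z$. Join by undirected edges:
\begin{itemize}
\item $(v,u,l)$ and $(\tilde v,u+\mu(e),l+1)$, for each edge $e$ of $D_I$ from $v$ to $\tilde v$;
\item $(\ast,u,l)$ and $(\ast,\tilde u,\tilde l)$, if $\|(u,l)-(\tilde u,\tilde l)\|_\infty=1$;
\item $(\ast,u,l)$ and $(v,\tilde u,\tilde l)$, if $v\ne\ast$, $\|u-\tilde u\|_\infty\le1$ and $\tilde l-l\in\{0,1\}$.
\end{itemize}
This graph is connected, and its growth polytope is the cube. The ball of radius $i\ge2$ around $(v_0,0,0)$ lies over $[-i,i]^{d+1}$. By passing through $\ast$, we see that it contains all vertices over this cube with $|l|\le i-1$. A walk to level $l=i$ must go up at every step, so it follows $D_I$; this level has $f_I(i)$ vertices. A walk to level $-i$ must go down at every step. No edge of $D_I$ enters $v_0$, so this level contains exactly the $(2i+1)^d$ vertices $(\ast,u,-i)$ with $\|u\|_\infty\le i$. Thus $b_i-f_I(i)$ is a polynomial.

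(2) For $I\subset\{1,\dots,r\}$, modify $D$ as follows: for each $g\in I$, route the edges from branch $g$ to $v_1$ through one new vertex. In the corresponding $d$-dimensional periodic graph, the distance from $(v_0,0)$ to $(v_1,u)$ is $r+1+\min_g(\delta_g(u)+[g\in I])$, where $[\,\cdot\,]$ denotes an indicator. In the alternating sum of the numbers $b_{i+r+1}$, the vertices not over $v_1$ cancel as before. The vertex $(v_1,u)$ contributes
\[
-\prod_g\bigl([\delta_g(u)>i]-[\delta_g(u)>i-1]\bigr)=(-1)^{r+1}\prod_g[\delta_g(u)=i].
\]
So the alternating sum is $\pm f_{E^*}(i)$.
\end{proof}

\begin{lem}\label{lem:primes}
Let $X$ be $E$ or $E^*$, and suppose that $X$ lies in finitely many rays. Let $\mathcal P$ be a set of primes $p$ such that $pX\subset X$, and such that $X\setminus pX$ contains vectors of arbitrarily large degree divisible by $p$. Then one of the graphs in Proposition \ref{prop:graphs} has a period $N$ with $\log N\ge2^{-r}\sum_{p\in\mathcal P}\log p$.
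\end{lem}

\begin{proof}
Let $N'$ be the least common multiple of the $2^r$ periods. The function $f_X$ is bounded, so by Proposition \ref{prop:graphs} it is eventually $N'$-periodic. For $p\in\mathcal P$ there are arbitrarily large $i$ with
\[
f_X(i)<f_X(pi)\le f_X(p^2i)\le\cdots .
\]
If $p\nmid N'$, then $p^e\equiv1\pmod{N'}$ for some $e\ge1$, which is a contradiction. So every $p\in\mathcal P$ divides $N'$.
\end{proof}

\subsection{Strongly connected graphs of dimension two}\label{ss:two}
Let $d=1$, $r=2$, and let $\ell$ be a large integer. Take
\[
A_{1,1}=\{(x,1)\mid1\le x\le\ell\},\quad A_{1,2}=\{(y,-\ell)\mid\ell\le y<2\ell\},\quad A_{2,1}=A_{2,2}=\{(1,0)\}.
\]
Then $\|A\|\ll\ell^2$, and $E$ consists of the $(i,0)$, $i\ge0$, with $i$ divisible by some $\ell x+y$. The numbers $\ell x+y$ fill the interval $[2\ell,\ell^2+2\ell)$. For a prime $p$ in this interval and any large prime $p'$, we have $(pp',0)\in E\setminus pE$. Lemma \ref{lem:primes} gives a period $N$ with $\log N\gg\ell^2$. Taking $\ell\asymp\sqrt c$ proves $\log\Pi_2^{\rm sc}(c)\gg c$.

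\subsection{Crossing cones}\label{ss:cross}
From now on $r=d\ge2$. We construct an array of size $O(\ell^2)$ in which the cones of the $d$ branches cross along $\gg\ell^{d^2}/\log\ell$ rays with distinct prime degrees.

Put $\xi=(1,\frac12,\dots,\frac12)\in\R^{d+1}$. The hyperplanes $H_g=\{z\mid z_0=2z_g\}$, $1\le g\le d$, meet in $\R\xi$. In each $H_g$ choose a basis $a^*_{g,1},\dots,a^*_{g,d}$ close to $\xi$ and with barycenter $\xi$. Fix a small $\epsilon>0$. For large $\ell$, let $\mathcal B_{g,j}$ be the set of integer vectors within distance $\epsilon\ell$ of $\ell a^*_{g,j}$. Thus $\#\mathcal B_{g,j}\asymp\ell^{d+1}$.

A \emph{tuple} is an element $T=(a_{g,j})$ of $\prod_{g,j}\mathcal B_{g,j}$, and $T_g=(a_{g,1},\dots,a_{g,d})$ is its $g$-th \emph{row}. Put
\[
\eta_g:=a_{g,1}\wedge\dots\wedge a_{g,d},\qquad
\Lambda(T_g):=\sum_j\Z a'_{g,j}\subset\Z^d,\qquad
D(T):=|\det(\eta'_1,\dots,\eta'_d)| .
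\]
By continuity, for small $\epsilon$ every tuple has the following properties:
\begin{itemize}
\item $\|a'_{g,j}\|_\infty\le\deg a_{g,j}$;
\item $|\eta_g|\asymp\det\Lambda(T_g)\asymp\ell^d$ and $D(T)\asymp\ell^{d^2}$;
\item the $d$ cones spanned by the rows meet in exactly one ray.
\end{itemize}
Let $z(T)$ be the primitive vector of this ray. Its degree divides $D(T)$.

\begin{lem}\label{lem:exist}
There is a constant $\gamma>0$ with the following property. For large $\ell$ and each prime $p\in[\gamma\ell^{d^2},2\gamma\ell^{d^2}]$, there are $\gg p^d$ distinct vectors of degree $p$ of the form $z(T)$.
\end{lem}

\begin{proof}
We choose constants $\epsilon',\delta,b,\delta',\gamma$ in this order, with $\epsilon'$ small in terms of $\epsilon$. Let $\mathcal X$ be the set of integer vectors $z$ with $\deg z=p$ and $|z-p\xi|\le\epsilon'p$. There are $\gg p^d$ of them. The entries of $z'$ lie in $(0,p)$, so $z$ is primitive.

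First discard those $z$ that are orthogonal to a nonzero integer vector $\eta$ with $|\eta|\le\delta p^{1/d}$. There are $O(\delta^dp)$ possible $\eta'$, all nonzero modulo $p$. For each, the congruence $\eta'\cdot z'\equiv0\pmod p$ has at most $p^{d-1}$ solutions. So for small $\delta$ we discard at most a quarter of $\mathcal X$.

For the remaining $z$, the lattice $z^\perp\cap\Z^{d+1}$ has covering radius $O(p^{1/d})$ by (L2) and (L3). Put $H=bp^{1/d}$ with $b$ large. For each $g$, this lattice then contains a primitive vector $\eta$ such that
\begin{equation}\label{eq:eta}
\delta p^{1/d}<|\eta|\le H
\end{equation}
and $\eta^\perp$ makes an angle $O(\epsilon')$ with $H_g$.

Call a primitive $\eta$ satisfying \eqref{eq:eta} \emph{bad} if it is orthogonal to a primitive vector $y$ with $|y|\le\delta'H^{1/d}$. By (L1) and (L2), the number of bad $\eta$ is $\ll\sum_yH^d/|y|\ll\delta'^dH^{d+1}$. Suppose that a bad $\eta$ is orthogonal to some $z\in\mathcal X$. From $p\eta_0=-\eta'\cdot z'$ we see that $|\eta'|\gg|\eta|$ and that $\eta'$ is primitive. By (L1) and (L2), $\eta$ is orthogonal to only $O(p^{d-1}/|\eta|)$ elements of $\mathcal X$. In total, $O(\delta'^db^{d+1}\delta^{-1}p^d)$ elements are orthogonal to a bad vector. For small $\delta'$ this is at most a quarter of $\mathcal X$, and we discard these too.

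For every remaining $z$ and every $g$, the vector $\eta$ found above is not bad. By (L3), $\eta^\perp\cap\Z^{d+1}$ has covering radius $O(H^{1/d})=O(\gamma^{1/d^2}\ell)$, which is below $\epsilon\ell/2$ for small $\gamma$. By the choice of $\epsilon'$, each $\ell a^*_{g,j}$ is within $\epsilon\ell/2$ of $\eta^\perp$. So we can choose $a_{g,j}\in\mathcal B_{g,j}\cap\eta^\perp$ for all $j$. Every row of the resulting tuple $T$ spans a hyperplane containing $z$, and therefore $z=z(T)$.
\end{proof}

For each $p$ in the range of Lemma \ref{lem:exist}, choose one tuple for each of these vectors. Call the resulting set $\cT_p$, and put $\cT=\bigcup_p\cT_p$. The map $T\mapsto z(T)$ is injective on $\cT$, and by the prime number theorem
\begin{equation}\label{eq:T}
\#\cT\gg\ell^{d^2(d+1)}/\log\ell .
\end{equation}
There is an integer constant $\kappa$ such that $D(T)/p\in\{1,\dots,\kappa\}$ for all $T\in\cT_p$. Hence
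\begin{equation}\label{eq:kappa}
\text{every divisor of $D(T)$ that is smaller than $p$ is at most $\kappa$.}
\end{equation}
In particular, $\gcd(\eta_g)\le\kappa$. With $k:=\kappa!$, (L2) gives
\begin{equation}\label{eq:k}
kz(T)\in\N a_{g,1}+\dots+\N a_{g,d}\qquad(T\in\cT,\ 1\le g\le d).
\end{equation}
To \emph{resample} an entry $a_{g,j}$ means to replace it by an independent uniform element of $\mathcal B_{g,j}$.

\begin{lem}\label{lem:coll}
Resample the entries of a tuple at a nonempty set $J$ of positions. For each $p$, the result lies in $\cT_p$ with probability $O(\ell^{-\#J})$.
\end{lem}

\begin{proof}
Let $g$ be a row containing the largest number $t$ of positions of $J$, so that $\#J\le dt$. Condition on the other rows, and count the choices of row $g$ that give a tuple in $\cT_p$. We may assume that there is one.

Put $v=\bigwedge_{g'\ne g}\eta'_{g'}\in\Z^d$. Then $|v|\asymp\ell^{d(d-1)}$, and $\gcd(v)\le\kappa$ by \eqref{eq:kappa}. So $v^\perp\cap\Z^d$ has determinant $\gg\ell^{d(d-1)}$, and it contains the $d-1$ independent vectors $\eta'_{g'}$ of length $O(\ell^d)$. Since $|\eta'_g\cdot v|=D(T)\in\{p,\dots,\kappa p\}$, (L1) leaves $O(1)$ possibilities for $\eta'_g$.

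If $t<d$, orthogonality to an entry that is not resampled determines $\deg\eta_g$. If $t=d$, there are $O(\ell^d)$ possibilities for $\deg\eta_g$. Given $\eta_g$, the entries of the row lie in $\eta_g^\perp\cap\Z^{d+1}$. This lattice has determinant $\gg\ell^d$ and contains $d$ independent vectors of length $O(\ell)$. So (L1) leaves $O(1)$ possibilities for the row.

The probability is therefore $O(\ell^{-t(d+1)})$ if $t<d$, and $O(\ell^{-d^2})$ if $t=d$. Both are $O(\ell^{-dt})$.
\end{proof}

The next lemma is needed only for $E^*$.

\begin{lem}\label{lem:block}
Choose $T\in\cT$ uniformly. Resample $t\ge1$ given entries of its row $T_g$ to obtain $\tilde T_g$. Then $kz(T)'\in\Lambda(\tilde T_g)$ with probability $O(\ell^{-t})$.
\end{lem}

\begin{proof}
Write $\Lambda=\Lambda(T_g)$ and $\tilde\Lambda=\Lambda(\tilde T_g)$. If $t=d$, then $\tilde\Lambda$ is independent of $T$. By (L1), only $O(p^d/\ell^d)$ of the $\gg p^d$ tuples in $\cT_p$ satisfy the condition, as required.

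Let $t<d$, and fix $T_g$ and $\tilde T_g$. On the tuples of $\cT$ with this row $T_g$, the map $T\mapsto kz(T)'$ is injective, because $\eta_g^\perp$ projects injectively to $\R^d$. Its values lie in $\Lambda$ and have length $O(\ell^{d^2})$. The lattice $\Lambda\cap\tilde\Lambda$ contains $(\det\tilde\Lambda)\Lambda$, hence $d$ independent vectors of length $O(\ell^{d+1})$, and $d+1\le d^2$. By (L1), the number of these $T$ with $kz(T)'\in\tilde\Lambda$ is
\[
\ll\frac{\ell^{d^3}}{\det(\Lambda\cap\tilde\Lambda)}\ll\ell^{d^3-2d}\det(\Lambda+\tilde\Lambda).
\]

We average this over $\tilde T_g$. Let $\Lambda^\circ\subset\Z^d$ be the projection of $\eta_g^\perp\cap\Z^{d+1}$. It contains $\Lambda$ with index at most $\kappa$. It is defined by a single congruence, so $\Z^d/\Lambda^\circ$ is cyclic, of order $O(\ell^d)$. By the divisor bound, there are $\ell^{o(1)}$ lattices $\Lambda_1$ between $\Lambda^\circ$ and $\Z^d$. If $a$ is a resampled entry, then (L1) shows that $a'\in\Lambda_1$ with probability $O(1/\det\Lambda_1)$. Therefore
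\[
\mathbb E\det(\Lambda+\tilde\Lambda)\le\kappa\,\mathbb E\det(\Lambda^\circ+\Z a')\le\ell^{o(1)}.
\]
Sum over the $O(\ell^{d(d+1)})$ rows $T_g$ and divide by $\#\cT$. By \eqref{eq:T}, the probability is at most $\ell^{-d+o(1)}=O(\ell^{-t})$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:C}]
Let $m=\lfloor\alpha\ell\rfloor$ for a small constant $\alpha>0$. Let each list $A_{g,j}$ consist of $m$ independent uniform elements of $\mathcal B_{g,j}$. Then $\|A\|\ll\ell^2$, and $E$ lies in finitely many rays.

An index $\mathbf i\in\{1,\dots,m\}^{d^2}$ selects a tuple $T^{\mathbf i}$ from the array. Call $\mathbf i$ a \emph{hit} if $T^{\mathbf i}\in\cT$. By \eqref{eq:T}, this has probability $\gg1/\log\ell$. A hit with $T^{\mathbf i}\in\cT_p$ is \emph{spoiled} if one of the following holds:
\begin{itemize}
\item[(a)] $T^{\mathbf j}\in\cT_p$ for some $\mathbf j\ne\mathbf i$;
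\item[(b)] $kz(T^{\mathbf i})'\in\Lambda(T^{\mathbf j}_g)$ for some $g$ and some $\mathbf j$ that differs from $\mathbf i$ in row $g$.
\end{itemize}
Given that $\mathbf i$ is a hit, $T^{\mathbf i}$ is uniform in $\cT$, and $T^{\mathbf j}$ is obtained by resampling the positions where $\mathbf j$ and $\mathbf i$ differ. A given set of $t$ positions can be changed in at most $m^t$ ways. By Lemmas \ref{lem:coll} and \ref{lem:block}, a hit is spoiled with probability $\ll\sum_{t=1}^{d^2}(m/\ell)^t\ll\alpha$. Fix $\alpha$ so that this is at most $1/2$. Then some array has $\gg\ell^{d^2}/\log\ell$ unspoiled hits. By (a) they give a set $\mathcal P$ of distinct primes, with
\[
\sum_{p\in\mathcal P}\log p\gg\ell^{d^2}.
\]

Let $T\in\cT_p$ come from an unspoiled hit. By \eqref{eq:k}, $kz(T)\in E$. By (b), in each branch $g$ only the row $T_g$ can represent $kz(T)'$, so $kz(T)\in E^*$.

Clearly $p'E\subset E$ for every prime $p'$. Suppose that $p'$ exceeds all the numbers $\det\Lambda(T^{\mathbf j}_g)$, which are $O(\ell^d)$. Then $u$ lies in the monoid generated by the projections of a row if and only if $p'u$ does. So $\delta_g(p'u)=p'\delta_g(u)$ and $p'E^*\subset E^*$. This applies to $p'=p$ and to all large primes $p'$. For large $p'$, the vector $p'kz(T)$ lies in $E^*$, has degree divisible by $p$, and is not in $p\Z^{d+1}$.

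Hence Lemma \ref{lem:primes} applies to both $E$ and $E^*$, and in each case gives a period $N$ with $\log N\gg\ell^{d^2}$. Choose $\ell\asymp\sqrt c$. The set $E$ with $d=n-1$ gives $\log\Pi_n^{\rm sc}(c)\gg c^{(n-1)^2/2}$ for $n\ge3$, and the case $n=2$ was done in Subsection \ref{ss:two}. The set $E^*$ with $d=n$ gives $\log\Pi_n(c)\gg c^{n^2/2}$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{ex}
Consider the $3$-uniform tiling $(3^6;3^2.4.3.4;3^2.4.3.4)$. By \cite[Subsection 5.2]{IN2}, its growth polygon is a dodecagon, and the two ends of each edge come from cycles of weights $7$ and $4$. A point inside each edge comes from cycles of weight $11$. This leads there to $\cpx_\Gamma=308$ and to the denominator $(1-t^4)(1-t^7)(1-t^{11})$. The last factor is seen to cancel only after $920$ terms have been computed.

Theorem \ref{thm:B} gives the denominator $(1-t^4)(1-t^7)$ directly, for every start point. The resulting quasi-period $28$ is the exact period found in \cite{IN2}.
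\end{ex}

\begin{ex}\label{ex:gap}
Let $n=2$ and $\ell\ge1$. Take a vertex $\ast$ with a loop for each vector in $\{-1,0,1\}^2$. Attach two directed paths of length $2\ell$ starting at $\ast$, and add an edge from each of their other vertices back to $\ast$. Give the first edge of the first path the vector $(1,1)$, and the first $\ell$ edges of the second path the vector $(-1,1)$. Give all other new edges the vector $(0,1)$. This defines a strongly connected unweighted graph with $c=4\ell+1$ and $P_\Gamma=[-1,1]^2$.

Every cycle of $\Gamma/L$ passes through $\ast$, and $\tilde a_u=1$ at each vertex $u$ of the square. So $N_\Gamma=1$ by Theorem \ref{thm:conn}.

On the top edge $\sigma$ of the square there are cycles with $\lambda=(x,1,x)$ for $1\le x\le\ell$, and with $\lambda=(y,-\ell,y)$ for $\ell<y\le2\ell$. The point $v=(0,1)$ lies in $\operatorname{Im}\nu$, so it is a vertex of every admissible triangulation. By ($*$), $\cpx_\sigma(v)$ is divisible by every $\ell x+y$, that is, by every integer in $(2\ell,\ell^2+2\ell]$. Hence $\log\cpx_\Gamma\gg c^2$.
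\end{ex}

\end{document}
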